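\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Large time behavior for the fractional $p$-Laplace flow without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the decay estimates of F.~Li and E.~Lindgren for the difference of two solutions $u,v$ of
$$
u_t+(-\Delta_p)^su=f
$$
with the same exterior data. Their two Moser iterations are replaced by one test function, $(u-v-k(t))_+$. For $p>2$ the level $k$ descends from infinity, and we obtain an explicit constant without any Sobolev inequality. For $p<2$ the level rises linearly, and the part of $u-v$ above it vanishes in finite time.
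\end{abstract}

\tableofcontents

\section{Introduction}
We consider the equation
\begin{equation}\label{eq:main}
u_t+(-\Delta_p)^su=f\quad\text{in }\Omega\times(0,\infty),
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $0<s<1<p<\infty$ and
$$
(-\Delta_p)^su\,(x)=2\,\mathrm{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy.
$$
Li and Lindgren \cite{LL} determined how fast two solutions that agree outside $\Omega$ approach each other in $L^\infty(\Omega)$. To do so, they estimated an infinite sequence of Lebesgue norms of the difference $w=u-v$. We reach the same conclusions by following a single quantity, the $L^2$-norm of $(w-k(t))_+$, and choosing $k$ so that this quantity is zero at the time of interest.

\section{Main result}
The two statements below are the main theorems of \cite{LL}, the first one now with an explicit constant. The spaces and the notion of solution are recalled in Sections \ref{sec:prel} and \ref{sec:weak}. Throughout the paper we assume that
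\begin{equation}\label{H}
\begin{gathered}
u,v\text{ are weak solutions of \eqref{eq:main} with }f\in L^{p'}_\loc\big((0,\infty);(X_0^{s,p}(\Omega,\Omega'))^*\big),\\
w:=u-v\in L^p_\loc\big((0,\infty);W_0^{s,p}(\Omega)\big).
\end{gathered}
\end{equation}
With $\omega_n$ the volume of the unit ball, let
$$
\sigma=\frac{n\omega_n}{sp}\Big(\frac{\omega_n}{|\Omega|}\Big)^{\frac{sp}{n}}.
$$

\begin{thm}\label{thm:1}
Assume \eqref{H} and $p>2$, and put $\Lambda=2^{3-p}\sigma$. For every $T>0$,
$$
\sup_{t\ge T}\|w(\cdot,t)\|_{L^\infty(\Omega)}\le\big((p-2)\Lambda T\big)^{-\frac1{p-2}}.
$$
\end{thm}

\begin{thm}\label{thm:2}
Assume \eqref{H}, $\max\{1,\frac{2n}{n+2s}\}<p<2$ and $u,v\in L^\infty_\loc((0,\infty);W^{s,p}(\R^n))$. Let $\nu=\frac{2N}{N+2s}$, where $N=n$ if $sp<n$, while for $sp\ge n$ we fix any $N>sp$ for which $\nu<p$. Then, whenever $t>2\tau>0$,
$$
\|w(\cdot,t)\|_{L^\infty(\Omega)}\le\frac{C}{(tL)^{\frac12+\frac{p\nu}{4(p-\nu)}}}\,\|w(\cdot,\tau)\|_{L^2(\Omega)}\,e^{-\lambda L(\frac t2-\tau)},
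$$
where
$$
L=\Big(\sup_{\ell\ge\tau}\big([u(\cdot,\ell)]_{W^{s,p}(\R^n)}+[v(\cdot,\ell)]_{W^{s,p}(\R^n)}\big)\Big)^{p-2}
$$
and the positive constants $C$ and $\lambda$ depend only on $|\Omega|,n,p,s$ and the fixed $N$.
\end{thm}

If the supremum defining $L$ is infinite, nothing is asserted. If it is zero, then $u=v$ from time $\tau$ on. We may therefore suppose that $0<L<\infty$.

\begin{rem}
The condition $\nu<p$ is automatic if $sp<n$. In the remaining case, which occurs only for $n=1$, it is tacit in \cite{LL}: the iteration there multiplies the exponent by $p/\nu$ in each step, with constants depending on $N$. The condition cannot be dropped. For $\nu=p$ the power of $tL$ is undefined. For $\nu>p$ one has $\frac12+\frac{p\nu}{4(p-\nu)}<0$, and the estimate, applied to time translates of $u$ and $v$ with $t=3\tau\to0$, would force $u=v$.
\end{rem}

\section{Known results}
For the local $p$-Laplacian, estimates of this kind are due to Juutinen and Lindqvist \cite{JL}, and \cite{LL} adapts their method. The proof in \cite{LL} tests the equation with truncated powers of $w$. It needs pointwise inequalities with controlled dependence on the power, parabolic Sobolev inequalities, and a Moser iteration in each of the two ranges of $p$.

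There are also general methods for obtaining $L^\infty$-bounds from Sobolev inequalities. V\'eron \cite{Ver} iterates over exponents and Porzio \cite{Por} over levels. Cipriani and Grillo \cite{CiG} use a family of logarithmic Sobolev inequalities and a time-dependent exponent. Coulhon and Hauer \cite{CH} use nonlinear interpolation and extrapolation, and their theory covers differences of orbits of the fractional $p$-Laplace semigroup for $p>2$. None of these tools is needed below. The only result we quote is the fractional Sobolev inequality, and only for $p<2$.

Several of our steps have precedents. The argument closest to our proof of Theorem \ref{thm:1} is that of V\'azquez \cite[Section 3.2]{Vaz}. For $f=0$ and zero exterior data, he compares a solution with $t^{-1/(p-2)}W(x)$, where $W$ is constant on a large ball. We observe that the same mechanism works on top of an arbitrary solution: in effect, $v+k(t)\chi_\Omega$ is a supersolution when $k'=-\Lambda k^{p-1}$.

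For Theorem \ref{thm:2}, we take from \cite{JL,LL} the use of H\"older's inequality that produces the factor $L$. Time-dependent truncation levels appear, within a De Giorgi iteration, in the work of Kassmann and Weidner \cite{KW}. That an $L^1$ damping term, combined with an inequality of Nash type \cite{Nash}, leads to extinction in finite time is known from damped Schr\"odinger equations; see Carles and Gallo \cite{CaG} and B\'egout and D\'iaz \cite{BD}. Our equation has no such term. The point here is that a rising level creates one, so that extinction takes the place of the iteration.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
We write $J_p(r)=|r|^{p-2}r$, $r_+=\max\{r,0\}$, $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$, $w(t)=w(\cdot,t)$ and
$$
\delta\varphi=\varphi(x)-\varphi(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{n+sp}},\qquad
[\varphi]^p=[\varphi]^p_{W^{s,p}(\R^n)}=\iint|\delta\varphi|^p\,d\mu.
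$$
Double integrals are taken over $\R^n\times\R^n$. The space $W_0^{s,p}(\Omega)$ consists of the limits in $W^{s,p}(\R^n)$ of functions in $C_0^\infty(\Omega)$, so its elements vanish a.e.\ outside $\Omega$. Our test functions will lie in
$$
V=\{\varphi\in W^{s,p}(\R^n)\cap L^2(\R^n):\ \varphi=0\text{ a.e.\ outside }\Omega\}.
$$

\subsection{A bound for the kernel}
For every $x\in\R^n$ we have the well-known estimate (compare \cite[Lemma 6.1]{DPV})
\begin{equation}\label{eq:kernel}
\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{n+sp}}\ge\sigma.
\end{equation}
Indeed, let $B$ be the ball centered at $x$ with $|B|=|\Omega|$. The sets $B\setminus\Omega$ and $\Omega\setminus B$ have the same measure, and the kernel is larger on the first. So the integral is at least the one over $\R^n\setminus B$, which equals $\sigma$.

\subsection{The Sobolev inequality}
Let $q=\frac{np}{n-sp}$ if $sp<n$, and let $q\in[p,\infty)$ be arbitrary if $sp\ge n$. Then
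\begin{equation}\label{eq:sob}
\|\varphi\|_q\le S[\varphi]\quad\text{for all }\varphi\in V,\qquad S=S(|\Omega|,n,p,s,q).
\end{equation}
See \cite[Theorems 6.5, 6.9 and 8.2]{DPV}. For $sp\ge n$ these theorems have the full $W^{s,p}$-norm on the right. This makes no difference, since \eqref{eq:kernel} gives $2\sigma\|\varphi\|_p^p\le[\varphi]^p$.

\section{Weak solutions}\label{sec:weak}
We use the same class of solutions as \cite{LL}. Fix a bounded open set $\Omega'$ with $\Omega\Subset\Omega'$. The tail space $L^{p-1}_{sp}(\R^n)$ is defined by the finiteness of
$$
\|\varphi\|^{p-1}_{L^{p-1}_{sp}(\R^n)}=\int_{\R^n}\frac{|\varphi(y)|^{p-1}}{1+|y|^{n+sp}}\,dy,
$$
and $X_0^{s,p}(\Omega,\Omega')$ consists of the functions in $W^{s,p}(\Omega')\cap L^{p-1}_{sp}(\R^n)$ that vanish outside $\Omega$. It contains $V$.

\begin{defn}\label{def:weak}
A function $u$ is a \emph{weak solution} of \eqref{eq:main} if, for each $J=[a,b]\subset(0,\infty)$, it belongs to $L^p(J;W^{s,p}(\Omega'))\cap L^{p-1}(J;L^{p-1}_{sp}(\R^n))\cap C(J;L^2(\Omega))$ and
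$$
\int_\Omega u\phi\,dx\,\Big|_{t=a}^{t=b}-\int_J\int_\Omega u\,\partial_t\phi\,dx\,dt+\int_J\iint J_p(\delta u)\,\delta\phi\,d\mu\,dt=\int_J\langle f,\phi\rangle\,dt
$$
for all $\phi\in L^p(J;X_0^{s,p}(\Omega,\Omega'))\cap C^1(J;L^2(\Omega))$.
\end{defn}

When the equations for $u$ and $v$ are subtracted, $f$ cancels and the nonlocal term becomes
$$
\E_t(\varphi)=\iint H\,\delta\varphi\,d\mu,\qquad H=J_p(\delta u(t))-J_p(\delta v(t)).
$$
Let $k=k(t)\ge0$ be a $C^1$ function on an open subinterval of $(0,\infty)$, and put
$$
z=(w-k)_+.
$$
Then $0\le z\le|w|$, and $\delta z$ lies between $0$ and $\delta w$. In particular $z(t)\in V$ for a.e.\ $t$. Since $H$ has the sign of $\delta w$,
\begin{equation}\label{eq:sign}
H\,\delta z=|H|\,|\delta z|\qquad\text{and}\qquad|\delta z|\le|\delta w|.
\end{equation}
Testing with $z$ shows that $\|z\|_2^2$ is locally absolutely continuous and that
\begin{equation}\label{eq:energy}
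-\frac12\frac{d}{dt}\|z\|_2^2=k'\|z\|_1+\E_t(z)\quad\text{for a.e.\ }t.
\end{equation}
This is proved from Definition \ref{def:weak} in Lemma \ref{lem:test}. It remains to choose $k$.

\section{The degenerate case: $p>2$}
In this range the interaction with the complement of $\Omega$ is all we need.

\begin{prop}\label{prop:deg}
If $p>2$, then $\E_t(z)\ge\Lambda k^{p-1}\|z\|_1$ for a.e.\ $t$.
\end{prop}

\begin{proof}
If $z(x)>0$ and $y\notin\Omega$, then $\delta w=w(x)>k$, so $H\ge2^{2-p}k^{p-1}$ by Lemma \ref{lem:point}. By \eqref{eq:sign} the integrand of $\E_t(z)$ is non-negative. We keep only the pairs with exactly one point in $\Omega$ and use \eqref{eq:kernel}:
\[
\E_t(z)\ge2\cdot2^{2-p}k^{p-1}\int_\Omega z(x)\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{n+sp}}\,dx\ge\Lambda k^{p-1}\|z\|_1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\begin{proof}
Fix $\tau>0$ and take
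$$
k(t)=\big((p-2)\Lambda(t-\tau)\big)^{-\frac1{p-2}},\qquad t>\tau.
$$
Since $k'=-\Lambda k^{p-1}$, identity \eqref{eq:energy} and Proposition \ref{prop:deg} show that $\|z(t)\|_2$ is non-increasing. As $t\downarrow\tau$ we have $k(t)\to\infty$, and hence
$$
\|z(t)\|_2\le\|w(t)-w(\tau)\|_2+\|(w(\tau)-k(t))_+\|_2\to0.
$$
Thus $z(t)=0$, that is, $w(t)\le k(t)$ a.e.\ in $\Omega$, for every $t>\tau$. Let $\tau\to0$ and then exchange $u$ and $v$. This gives $\|w(t)\|_\infty\le((p-2)\Lambda t)^{-1/(p-2)}$ for all $t>0$, and the theorem follows.
\end{proof}

\section{The singular case: $\max\{1,\frac{2n}{n+2s}\}<p<2$}
We now work under the hypotheses of Theorem \ref{thm:2}. Put $q=\frac{Np}{N-sp}$ and $\gamma=\frac{p\nu}{4(p-\nu)}$. Then \eqref{eq:sob} holds for this $q$, and
\begin{equation}\label{eq:exp}
\frac12-\frac1q=\frac1\nu-\frac1p=\frac1{4\gamma}>0.
\end{equation}
We also set
$$
A=(p-1)S^{-2}L,\qquad\lambda=(p-1)S^{-2}|\Omega|^{-\frac1{2\gamma}}.
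$$

\subsection{A first decay estimate}
\begin{prop}\label{prop:decay}
For a.e.\ $t>\tau$,
\begin{equation}\label{eq:coer}
\E_t(z)\ge A\|z\|_q^2.
\end{equation}
Consequently, $\|w_+(t)\|_2\le e^{-\lambda L(t-\tau)}\|w(\tau)\|_2$ for all $t\ge\tau$.
\end{prop}

\begin{proof}
Let $g=|\delta u|+|\delta v|$. Then $\|g\|_{L^p(\mu)}^{2-p}\le1/L$, and $\delta z=0$ where $g=0$. Where $g>0$, Lemma \ref{lem:point} and \eqref{eq:sign} give $H\,\delta z\ge(p-1)g^{p-2}|\delta z|^2$. By H\"older's inequality with exponents $\frac2p$ and $\frac2{2-p}$,
$$
[z]^2\le\|g\|_{L^p(\mu)}^{2-p}\int_{\{g>0\}}g^{p-2}|\delta z|^2\,d\mu\le\frac{\E_t(z)}{(p-1)L}.
$$
Now \eqref{eq:sob} yields \eqref{eq:coer}. By \eqref{eq:exp} we have $\|z\|_2\le|\Omega|^{1/(4\gamma)}\|z\|_q$, so that $\E_t(z)\ge\lambda L\|z\|_2^2$. With $k=0$, identity \eqref{eq:energy} gives $\frac{d}{dt}\|w_+\|_2^2\le-2\lambda L\|w_+\|_2^2$, and the second claim follows.
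\end{proof}

\subsection{The $L^\infty$-estimate via a rising level}
\begin{prop}\label{prop:sup}
If $\tau\le a<b$, then
$$
\|w_+(b)\|_\infty\le\frac{(1+\gamma)^{1+\gamma}}{\big(A(b-a)\big)^{\gamma}}\,\|w_+(a)\|_2.
$$
\end{prop}

\begin{proof}
Take $k(t)=\kappa(t-a)$, with the speed $\kappa\ge0$ defined by
\begin{equation}\label{eq:speed}
\kappa A^\gamma\Big(\frac{b-a}{1+\gamma}\Big)^{1+\gamma}=\|w_+(a)\|_2.
\end{equation}
The function $Y(t)=\|z(t)\|_2$ is continuous on $[a,b]$, and $Y(a)=\|w_+(a)\|_2$. The asserted bound is $w(b)\le\kappa(b-a)$, so we must show that $Y(b)=0$.

By \eqref{eq:energy} and \eqref{eq:coer},
$$
D:=-\tfrac12(Y^2)'\ge\kappa\|z\|_1+A\|z\|_q^2\quad\text{a.e.\ in }(a,b).
$$
By \eqref{eq:exp} we have $\frac{1+2\gamma}{2}=1+\frac{2\gamma}{q}$, so H\"older's inequality gives $\|z\|_2^{1+2\gamma}\le\|z\|_1\|z\|_q^{2\gamma}$. Therefore
\begin{equation}\label{eq:ode}
\kappa A^\gamma Y^{1+2\gamma}\le\big(\kappa\|z\|_1\big)\big(A\|z\|_q^2\big)^\gamma\le D^{1+\gamma}.
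\end{equation}
Suppose that $Y(b)>0$. Since $D\ge0$, we have $Y\ge Y(b)$ on $[a,b]$. Hence $Y$ and its powers are locally absolutely continuous, $D=-YY'$, and \eqref{eq:ode} reads
$$
\Big(Y^{\frac1{1+\gamma}}\Big)'\le-\frac{(\kappa A^\gamma)^{\frac1{1+\gamma}}}{1+\gamma}.
$$
By \eqref{eq:speed}, the integral of the right-hand side over $(a,b)$ is $-Y(a)^{1/(1+\gamma)}$. Thus $Y(b)^{1/(1+\gamma)}\le0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
\begin{proof}
Let $t>2\tau$. Proposition \ref{prop:sup} with $a=3t/4$ and $b=t$, followed by Proposition \ref{prop:decay}, gives
$$
\|w_+(t)\|_\infty\le(1+\gamma)^{1+\gamma}\Big(\frac{4S^2}{(p-1)\,tL}\Big)^{\gamma}\,e^{-\lambda Lt/4}\,e^{-\lambda L(\frac t2-\tau)}\,\|w(\tau)\|_2.
$$
Since $e^{-\lambda Lt/4}\le2(\lambda tL)^{-1/2}$, this is the required estimate for $w_+$. Exchanging $u$ and $v$ completes the proof.
\end{proof}

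\appendix

\section{Testing the equation with a moving truncation}
We justify \eqref{eq:energy} by a convexity argument of the type used by Alt and Luckhaus \cite{AL}. It requires only test functions that do not depend on time.

\begin{lem}\label{lem:test}
Assume \eqref{H}. Let $I\subset(0,\infty)$ be an open interval, $0\le k\in C^1(I)$ and $z=(w-k)_+$. Then $\Phi=\frac12\|z\|_2^2$ is locally absolutely continuous in $I$, and \eqref{eq:energy} holds.
\end{lem}

\begin{proof}
For $\varphi\in V$ put $B_t(\varphi)=\E_t(\varphi)+k'(t)\int_\Omega\varphi\,dx$. We first claim that
\begin{equation}\label{eq:bound}
|B_t(\varphi)|\le F_1(t)\|\varphi\|_{W^{s,p}(\R^n)}+F_2(t)\|\varphi\|_2,\qquad F_1\in L^{p'}_\loc(I),\quad F_2\in L^1_\loc(I).
\end{equation}
Only $\Omega'\times\Omega'$, $\Omega\times(\R^n\setminus\Omega')$ and the mirror image of the latter set contribute to $\E_t(\varphi)$. On the second set, $|x-y|^{-n-sp}\le C(1+|y|^{n+sp})^{-1}$. Using H\"older's inequality on the first, we get
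$$
\iint|\delta u|^{p-1}|\delta\varphi|\,d\mu\le\|u\|^{p-1}_{W^{s,p}(\Omega')}[\varphi]+C\int_\Omega\Big(|u(x)|^{p-1}+\|u\|^{p-1}_{L^{p-1}_{sp}(\R^n)}\Big)|\varphi(x)|\,dx.
$$
The same holds for $v$. Now \eqref{eq:bound} follows from H\"older's inequality and the integrability required in Definition \ref{def:weak}.

For a.e.\ $t$, the fixed function $z(t)\in V$ is an admissible test function between the times $t$ and $t+h\in I$, where $h$ may have either sign. By the convexity of $r\mapsto\frac12r_+^2$ and the equations for $u$ and $v$,
$$
\Phi(t+h)-\Phi(t)\ge\int_\Omega\big((w-k)(t+h)-(w-k)(t)\big)\,z(t)\,dx=-h\int_0^1B_{t+\theta h}(z(t))\,d\theta.
$$
Multiply by $\eta(t)$, where $0\le\eta\in C_0^\infty(I)$, and integrate. With $\zeta=\eta z$, extended by zero, we obtain for small $|h|$
\begin{equation}\label{eq:quot}
\int_I\Phi(t)\big(\eta(t)-\eta(t-h)\big)\,dt\le h\int_0^1\int_IB_t\big(\zeta(t-\theta h)\big)\,dt\,d\theta.
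\end{equation}
The function $\zeta$ belongs to $L^p(\R;W^{s,p}(\R^n))$, and it is continuous and compactly supported as a map into $L^2(\Omega)$. As $h\to0$, its translates therefore converge to $\zeta$ both in $L^p(\R;W^{s,p}(\R^n))$ and in $L^\infty(\R;L^2(\Omega))$. By \eqref{eq:bound}, the double integral in \eqref{eq:quot} tends to $\int_IB_t(\zeta(t))\,dt$. Divide \eqref{eq:quot} by $h$ and let $h\to0$ from each side. The two resulting inequalities give
$$
\int_I\Phi\,\eta'\,dt=\int_I\eta(t)\,B_t(z(t))\,dt.
$$
Every function in $C_0^\infty(I)$ is a difference of two non-negative ones. So the continuous function $\Phi$ has the distributional derivative $-B_t(z(t))$, which lies in $L^1_\loc(I)$ by \eqref{eq:bound}. This is the assertion.
\end{proof}

\section{Pointwise inequalities}
The following two bounds are classical.

\begin{lem}\label{lem:point}
For real numbers $a>b$,
$$
J_p(a)-J_p(b)\ge
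\begin{cases}
2^{2-p}(a-b)^{p-1}&\text{if }p>2,\\
(p-1)(|a|+|b|)^{p-2}(a-b)&\text{if }1<p<2.
\end{cases}
$$
\end{lem}

\begin{proof}
The left-hand side is $(p-1)\int_b^a|r|^{p-2}\,dr$. If $p>2$, then among intervals of length $a-b$ the integral is smallest for the one centered at the origin. If $p<2$, the integrand is at least $(|a|+|b|)^{p-2}$.
\end{proof}

\end{document}
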